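# Asymptotics of the least multiplier for which the relative and Kolmogorov widths of Sobolev classes coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the least $M$ for which the relative width $K_N(W^r_p,MW^r_p,L_p)$, $p\in\{1,\infty\}$, $N\in\{2n-1,2n\}$, equals the Kolmogorov width is $\frac4{\pi^2}\ln\min\{n,r\}+O(1)$, uniformly in all parameters. Thus the upper estimate of Subbotin and Telyakovskii is sharp up to an additive constant. We also find the least multiplier, up to a bounded term, for every prescribed accuracy of approximation.

**Math Subject Classifications** 41A46, 41A29, 42A10.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $d\mu=dt/2\pi$, and let $L_p=L_p(\mathbb T,\mu)$. We write $\langle f,g\rangle=\int fg\,d\mu$, and $|t|$ denotes the distance from $t\in\mathbb T$ to zero. Functions are real unless defined otherwise. Let $\mathcal T_m$ be the space of trigonometric polynomials of degree at most $m$, and let $S_m$ be the Fourier projection onto it, with kernel $D_m(t)=\sum_{|k|\le m}e^{ikt}$.

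For $r\in\mathbb N$, the class $W^r_p$ consists of the periodic functions $f$ with $f^{(r-1)}$ absolutely continuous and $\|f^{(r)}\|_p\le1$. Its relative widths are
$$
K_N(W^r_p,MW^r_p,L_p)=\inf_{\dim \mathcal L\le N}\ \sup_{f\in W^r_p}\ \inf_{g\in \mathcal L\cap MW^r_p}\|f-g\|_p,\qquad M>0,
$$
where $\mathcal L$ runs over the linear subspaces of $L_p$. Dropping the condition $g\in MW^r_p$ gives the Kolmogorov width $d_N(W^r_p,L_p)$.

Throughout, $p=1$ or $p=\infty$. In these cases (see [1, Chapters 4 and 8])
$$
d_{2n-1}(W^r_p,L_p)=d_{2n}(W^r_p,L_p)=\sup_{f\in W^r_p}\min_{g\in\mathcal T_{n-1}}\|f-g\|_p=\varkappa_rn^{-r},\tag{1}
$$
where $\varkappa_r\in(1,\pi/2]$ is the Favard constant.

Relative widths were introduced by Konovalov [2]. He showed that for $p=\infty$, $M=1$ and $r\ge3$ they have order $N^{-2}$ rather than $N^{-r}$. Subbotin and Telyakovskii [3] considered the problem of finding the least multiplier at which the constraint causes no loss:
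$$
M_{N,r,p}=\inf\{M>0:\ K_N(W^r_p,MW^r_p,L_p)=d_N(W^r_p,L_p)\}.
$$
For $N\in\{2n-1,2n\}$ they obtained the estimate
$$
M_{N,r,p}\le\frac4{\pi^2}\ln\min\{n,r\}+O(1).\tag{2}
$$
They later studied the same problem with a constraint on a derivative of order different from $r$ (see, e.g., [4], [5]).

Malykhin [6] estimated the relative widths from below and deduced that, for large $n$ and $r$,
$$
M_{N,r,p}\ge c\ln\min\{n,r\}\tag{3}
$$
with some $c>0$. His bound applies even if only an error $O(n^{-r})$ is required. The case of $M$ close to $1$ is treated in [7], and constrained widths of general compact sets and smoothness classes in [8]. Estimates (2) and (3) determine the order of $M_{N,r,p}$. As far as we know, its asymptotic behaviour, and in particular the sharpness of the constant $4/\pi^2$, has remained open.

Here we prove that
$$
M_{N,r,p}=\frac4{\pi^2}\ln\min\{n,r\}+O(1)
$$
with an absolutely bounded remainder. The main point is the lower estimate. It must cover arbitrary subspaces and nonlinear choices of the approximant, so averaging over translations, as in the Lozinskii–Kharshiladze theorem [9], does not apply directly. We average instead over the nodes of a quadrature formula whose weights are determinants. Random quadrature formulas of a related kind go back to Ermakov and Zolotukhin [10].

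## 2. Formulation of main results

Below, $c,C,C_0,C_1,\dots$ are positive absolute constants, as are the constants implicit in $O(\cdot)$ and $\asymp$. For $N\in\{2n-1,2n\}$ and $A\ge\varkappa_r$ put
$$
M_{N,r,p}(A)=\inf\{M>0:\ K_N(W^r_p,MW^r_p,L_p)\le An^{-r}\}.
$$

**Theorem 1.** *Let $p\in\{1,\infty\}$, $n,r\in\mathbb N$, $N\in\{2n-1,2n\}$ and $A\ge\varkappa_r$. Then*
$$
M_{N,r,p}(A)=\frac4{\pi^2}\ln^+\Theta+O(1),\qquad \Theta=\min\Big\{n,\frac r{1+\ln A}\Big\}.\tag{4}
$$

By (1), the case $A=\varkappa_r$ gives the following statement.

**Theorem 2.** *Let $p\in\{1,\infty\}$, $n,r\in\mathbb N$ and $N\in\{2n-1,2n\}$. Then*
$$
M_{N,r,p}=\frac4{\pi^2}\ln\min\{n,r\}+O(1).
$$

Theorem 1 also measures the loss below this threshold.

**Theorem 3.** *There is an absolute constant $C_0$ such that, under the assumptions of Theorem 2 and for $C_0\le M\le\frac4{\pi^2}\ln\min\{n,r\}-C_0$,*
$$
\ln\frac{K_N(W^r_p,MW^r_p,L_p)}{d_N(W^r_p,L_p)}\asymp re^{-\pi^2M/4}.
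$$

**Proof of Theorem 3.** Let $C_1$ bound the remainder in (4), and let $C_0>C_1$ be large. Put $A=n^rK_N$ and $x=re^{-\pi^2M/4}$, so that $x\ge e^{\pi^2C_0/4}$.

Since $M\ge M_{N,r,p}(A)$, formula (4) excludes $\Theta=n$ and gives $1+\ln A\ge cx$. Conversely, define $A'$ by $1+\ln A'=2e^{\pi^2C_1/4}x$. Then (4) gives $M_{N,r,p}(A')<M$, whence $A\le A'$. Thus $1+\ln A\asymp x$. The logarithm in the theorem differs from $1+\ln A$ by at most $2$, and $x$ is large. Theorem 3 is proved.

The method also extends the Lozinskii–Kharshiladze bound to operators with excess rank and arbitrary range. For related estimates for operators into spaces of polynomials, see Privalov [11].

**Theorem 4.** *Let $m\in\mathbb N$, and let $0\le\kappa\le m$ be an integer. Consider the operators $P$ on $C(\mathbb T)$, or on $L_1$, that have rank at most $2m+1+\kappa$ and fix every element of $\mathcal T_m$. Then*
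$$
\inf_P\|P\|=\frac4{\pi^2}\ln\frac m{\kappa+1}+O(1).
$$

Theorem 4 is proved at the end of Section 3.

## 3. Proof of Theorem 1

For given $m,q\in\mathbb N$ put
$$
\Delta f(t)=\tfrac12\big(f(t)-f(t+\pi/m)\big),\qquad \Delta' f(t)=\tfrac12\big(f(t)-f(t-\pi/m)\big),
$$
so that $\langle\Delta f,g\rangle=\langle f,\Delta'g\rangle$. For $U(t)=\sum_{|k|\le m}c_ke^{ikt}\in\mathcal T_m$ put
$$
U^*(t)=\sum_{|k|\le m}c_ke^{-(m-k)/q}e^{ikt}.
$$
We denote by $\mathcal P(t)=\sum_{j\in\mathbb Z}e^{-|j|/q}e^{ijt}$ the Poisson kernel.

In a finite-dimensional space $X\subset L_1$ we fix measurable, everywhere finite representatives of a basis. Then $\psi\mapsto\psi(y)$ is a linear functional on $X$ for each $y$. By a *quadrature formula* we mean an identity
$$
\langle\psi,T\rangle=\sum_{k=1}^qa_k\psi(y_k)\quad\text{for all }\psi\in X,\tag{5}
$$
where $T\in\mathcal T_m$, $a_k\in\mathbb R$ and $y_k\in\mathbb T$. The lower estimate rests on the next lemma, which is proved in Section 4.

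**Lemma 1.** *There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $q\ge2$, $S_mX=\mathcal T_m$ and $\dim X\le2m+q$. Let $0\le\rho\in L_1$. Suppose that every quadrature formula (5) with nodes outside a fixed null set satisfies*
$$
\|\Delta T\|_1\le\sum_{k=1}^q|a_k|\rho(y_k)+\gamma\|(\Delta T)^*\|_1.\tag{6}
$$
*Then $\|\rho\|_1\ge\frac4{\pi^2}\ln\frac mq-C$.*

Two observations will be used to check (6). First, let $X\subset L_\infty$. Passing to a countable dense subset of $X$, we see that outside one null set $|\psi(y)|\le\|\psi\|_\infty$ for all $\psi\in X$. For nodes outside this set, (5) gives
$$
|\langle\psi,T\rangle|\le\|\psi\|_\infty\sum_k|a_k|.\tag{7}
$$
Second, let $t\mapsto\psi_t\in X$ be bounded and measurable, and put $\rho(y)=\int|\psi_t(y)|\,d\mu(t)$. Then (5) gives
$$
\int|\langle\psi_t,T\rangle|\,d\mu(t)\le\sum_k|a_k|\rho(y_k),\qquad\|\rho\|_1\le\sup_t\|\psi_t\|_1.\tag{8}
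$$

The last term of (6) will absorb the error of approximation. For this purpose we write a high derivative of $U\in\mathcal T_m$ as a modulated oscillation:
$$
U^{(r-1)}(y)=2m^{r-1}\operatorname{Re}\big(i^{r-1}e^{imy}F_U(y)\big),\qquad F_U(y)=\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)^{r-1}c_{m-j}e^{-ijy}.\tag{9}
$$

**Lemma 2.** *Let $r\ge5$ and $q\ge4m/(r-1)$. Then for $U\in\mathcal T_m$*
$$
\|F_U\|_1\le\|U^*\|_1,\qquad\|F_U'\|_1\le q\|U^*\|_1.
$$
*For each $z\in\mathbb T$ there is a complex trigonometric polynomial $\zeta_z$ with $\|\zeta_z\|_1\le1$ such that $F_{\Delta T}(z)=\langle\zeta_z,T\rangle$ for all $T\in\mathcal T_m$.*

**Proof of Lemma 2.** Let $0\le\theta\le(r-1)/(2m)$. The function $\lambda(x)=x^{r-1}e^{\theta m(1-x)}$ increases on $[0,1]$ from $0$ to $1$. It is convex, because
$$
\frac{\lambda''}{\lambda}=\Big(\frac{r-1}x-\theta m\Big)^2-\frac{r-1}{x^2}\ge\frac{(r-1)(r-5)}{4x^2}\ge0.
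$$
Hence the coefficients of
$$
\Gamma_\theta(t)=\sum_{|j|<m}(1-|j|/m)^{r-1}e^{\theta|j|}e^{ijt},
$$
continued by zeros, form a convex decreasing sequence in $|j|$. So $\Gamma_\theta$ is a convex combination of Fejér kernels, and $\|\Gamma_\theta\|_1=1$.

Put $E(t)=e^{-imt}U^*(t)$. Comparing coefficients gives
$$
F_U=\Gamma_{1/q}*E=\mathcal P*\Gamma_{2/q}*E.
$$
Both inequalities follow, since $\|\mathcal P'\|_1\le\mathcal P(0)/\pi\le(2q+1)/\pi\le q$. Finally, take for $\zeta_z$ the image under $\Delta'$ of the function $t\mapsto e^{-imt}\Gamma_0(z-t)$. Lemma 2 is proved.

**The lower estimate.** It suffices to consider $N=2n$. Suppose that $K_{2n}(W^r_p,MW^r_p,L_p)\le An^{-r}$. Choose a subspace $\mathcal L$ with $\dim\mathcal L\le2n$ such that $\mathcal L\cap MW^r_p$ approximates $W^r_p$ within $\frac32An^{-r}$. We may assume that this intersection spans $\mathcal L$. Put
$$
b=\Big\lceil\frac{C_2n(1+\ln A)}r\Big\rceil,\qquad m=n-b,\qquad q=5b,\qquad\varepsilon=4A\Big(\frac mn\Big)^r,
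$$
where $C_2\ge1$ is chosen so that $40\pi e^{-C_2}\le\gamma$. We have $n/r\le b\le(C_2+1)n/\Theta$.

For bounded $\Theta$ there is nothing to prove, so assume $\Theta\ge\max\{5,2C_2+2\}$. Then $r\ge5$, $m\ge n/2$, and Lemma 2 applies. Moreover,
$$
m/q\ge c\,\Theta,\qquad10\pi\varepsilon\le40\pi Ae^{-rb/n}\le\gamma.\tag{10}
$$

Let $X_0$ be spanned by the constants and the functions $g^{(r)}$, $g\in\mathcal L$. Then $\dim X_0\le2n+1$. We claim that $S_mX_0=\mathcal T_m$. Indeed, let $T\in\mathcal T_m$ be orthogonal to $X_0$, and let $1/p+1/p'=1$. Duality, integration by parts and Bernstein's inequality give
$$
\min_{a\in\mathbb R}\|T-a\|_{p'}=\sup_{f\in W^r_p}\langle f^{(r)},T\rangle\le2An^{-r}\|T^{(r)}\|_{p'}\le\frac\varepsilon2\min_{a\in\mathbb R}\|T-a\|_{p'}.
$$
Thus $T$ is constant, and therefore $T=0$.

We use the Nikol'skii–Stechkin inequality $\|T'\|_\infty\le m\|\Delta T\|_\infty$, $T\in\mathcal T_m$ (see [12]). By the Hahn–Banach theorem and translation invariance, there is a real measure $\tau$ of total variation at most $1$ such that
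$$
T'(y)=m\int\Delta T(y+v)\,d\tau(v),\qquad T\in\mathcal T_m.
$$
Apply this to $T^{(r-1)}$ and use (9). If $f\in L_p$, $g\in\mathcal L$ and $\|f-g\|_p\le2An^{-r}$, we obtain
$$
(-1)^r\langle f,T^{(r)}\rangle=\langle g^{(r)},T\rangle+\operatorname{Re}\langle h,F_{\Delta T}\rangle,\qquad T\in\mathcal T_m,\tag{11}
$$
where
$$
h(y)=2(-1)^ri^{r-1}m^re^{imy}\int(f-g)(y-v)\,d\tau(v),\qquad\|h\|_p\le\varepsilon.
$$

*The case $p=\infty$.* Take $X=X_0$ and a quadrature formula (5) for which (7) holds. The function $\Delta'(\operatorname{sgn}\Delta T)$ has mean zero and modulus at most $1$, so it equals $f^{(r)}$ for some $f\in W^r_\infty$. For this $f$ the left side of (11) is $\|\Delta T\|_1$. Choose an approximant $g\in\mathcal L\cap MW^r_\infty$. Then (7), (11) and Lemma 2 give
$$
\|\Delta T\|_1\le M\sum_k|a_k|+\varepsilon\|(\Delta T)^*\|_1.
$$
Lemma 1 with $\rho\equiv M$, together with (10), yields $M\ge\frac4{\pi^2}\ln\Theta-C$.

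*The case $p=1$.* Let $B_r(y)=\sum_{k\ne0}(ik)^{-r}e^{iky}$ and
$$
f_t(y)=\tfrac12\big(B_r(y-t)-B_r(y-t-\pi/m)\big).
$$
The Fejér means of $f_t$ belong to $W^r_1$, and $t\mapsto f_t$ is continuous in $L_1$. Hence there are $g_t\in\mathcal L\cap MW^r_1$, piecewise constant in $t$, with $\|f_t-g_t\|_1\le2An^{-r}$. Identity (11) becomes
$$
\Delta T(t)=\langle g_t^{(r)},T\rangle+\operatorname{Re}\langle h_t,F_{\Delta T}\rangle,\qquad\|h_t\|_1\le\varepsilon.
$$

The functions $h_t$ may all be concentrated on a small set. We deal with this by an adaptive partition, as in Birman and Solomyak [13]. Put $\bar h(y)=\int|h_t(y)|\,d\mu(t)$. Divide $\mathbb T$ into arcs $I_1,\dots,I_b$ with $\int_{I_j}\bar h\,d\mu\le\varepsilon/b$, choose points $z_j\in I_j$, and set
$$
\psi_t=g_t^{(r)}+\operatorname{Re}\sum_{j=1}^b\zeta_{z_j}\int_{I_j}h_t\,d\mu.
$$
Then $\|\psi_t\|_1\le M+\varepsilon$. All $\psi_t$ lie in the space $X$ obtained from $X_0$ by adjoining the real and imaginary parts of the $\zeta_{z_j}$. This space satisfies $S_mX=\mathcal T_m$ and $\dim X\le2n+1+2b\le2m+q$. Writing $F=F_{\Delta T}$, we get from Lemma 2
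$$
\int|\Delta T(t)-\langle\psi_t,T\rangle|\,d\mu(t)\le\sum_{j=1}^b\int_{I_j}\bar h\,|F-F(z_j)|\,d\mu\le\frac{2\pi\varepsilon}b\|F'\|_1\le10\pi\varepsilon\|(\Delta T)^*\|_1.
$$
By (8) and (10), condition (6) holds with $\|\rho\|_1\le M+\varepsilon$. Lemma 1 again yields $M\ge\frac4{\pi^2}\ln\Theta-C$.

**The upper estimate.** It suffices to consider $N=2n-1$. For $A=\varkappa_r$ the estimate is (2). We prove it for all $A$ by an argument in the manner of Garkavi's theorem on simultaneous approximation [14]. The de la Vallée Poussin operators $V_{j,l}=\frac1l(S_{j-1}+\dots+S_{j+l-2})$ fix $\mathcal T_{j-1}$. By a theorem of Nikol'skii [15], their norms in $C(\mathbb T)$, and hence in $L_1$ and $L_\infty$, are
$$
\|V_{j,l}\|=\frac4{\pi^2}\ln\frac{j+l-1}l+O(1).\tag{12}
$$

Put $l_0=\lceil n/r\rceil$. We first show that
$$
\|(V_{j,l_0}u)^{(r)}\|_p\le Cj^r\|u\|_p,\qquad n/2\le j\le n.\tag{13}
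$$
Let $R=j+l_0-1$, so that $n/2\le R\le\min\{2n,\,j(1+2/r)\}$. The operator in (13) has multipliers $(ik)^rv_{|k|}$, where $v_k$ decreases from $1$ to $v_R=0$ in steps of at most $1/l_0$. The numbers $\beta_k=k^rv_k$, $k\ge0$, satisfy
$$
\max\beta_k\le R^r,\qquad\sum\beta_k\le\frac{R^{r+1}}{r+1}\le2l_0R^r,\qquad\sum|\beta_{k+1}-\beta_k|\le2R^r,
$$
$$
\max|\beta_{k+1}-\beta_k|\le R^r\Big(\min\Big\{1,\frac rR\Big\}+\frac1{l_0}\Big)\le\frac{5R^r}{l_0}.
$$
For $\beta(t)=\sum_{k\ge0}\beta_ke^{ikt}$ it follows that $\|\beta\|_2^2\le2l_0R^{2r}$ and $\|(1-e^{it})\beta\|_2^2\le10R^{2r}/l_0$. The Cauchy–Schwarz inequality on $|t|\le1/l_0$ and on its complement gives $\|\beta\|_1\le CR^r\le Ce^2j^r$. This proves (13).

Let $l$ be the largest integer in $[0,n/2]$ with $\varkappa_r(n-l)^{-r}\le An^{-r}$. Then
$$
l+1\ge\frac n2\min\Big\{1,\frac{\ln(A/\varkappa_r)}r\Big\},\qquad\text{and hence}\qquad\frac n{\max\{l+1,l_0\}}\le C\max\{1,\Theta\}.\tag{14}
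$$
Given $f\in W^r_p$, use (1) to choose $g_j\in\mathcal T_{j-1}$ with $\|f-g_j\|_p\le\varkappa_rj^{-r}$. The polynomial $g=\frac1{l+1}\sum_{j=n-l}^ng_j$ belongs to $\mathcal T_{n-1}$, and $\|f-g\|_p\le An^{-r}$. Since
$$
g_j^{(r)}=V_{j,l_0}f^{(r)}+\big(V_{j,l_0}(g_j-f)\big)^{(r)},
$$
estimate (13) gives $\|g^{(r)}\|_p\le\|V\|+C$, where
$$
V=\frac1{l+1}\sum_{j=n-l}^nV_{j,l_0}=\frac1{l_0}\sum_{k=0}^{l_0-1}V_{n-l+k,\,l+1}.
$$
Applying (12) to both representations and using (14), we get $\|V\|\le\frac4{\pi^2}\ln^+\Theta+C$. Theorem 1 is proved.

**Proof of Theorem 4.** The upper estimate follows from (12) for $V_{m+1,\lfloor\kappa/2\rfloor+1}$. For the lower estimate we apply Lemma 1 with $q=\kappa+2$.

Suppose that $P$ acts on $L_1$, and let $P'$ be its adjoint. Put $X=P'L_\infty$. We have $S_mP'=S_m$, so $S_mX=\mathcal T_m$. Inequality (7) for $\psi=P'\Delta'(\operatorname{sgn}\Delta T)$ gives (6) with $\rho\equiv\|P\|$.

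Suppose that $P$ acts on $C(\mathbb T)$. Let $V=V_{m+1,l}$; expressing $V$ through two Fejér means gives $\|V\|\le1+2m/l$. Let $X$ consist of the polynomials that represent the functionals $f\mapsto\Psi(PVf)$, $\Psi\in C(\mathbb T)^*$. Then $\dim X\le\operatorname{rank}P$ and $S_mX=\mathcal T_m$. Let $\psi_t\in X$ represent $f\mapsto(\Delta PVf)(t)$. Then $\langle\psi_t,T\rangle=\Delta T(t)$, so (8) gives (6) with $\|\rho\|_1\le(1+2m/l)\|P\|$. It remains to let $l\to\infty$. Theorem 4 is proved.

## 4. Proof of Lemma 1

To each $Y=(y_1,\dots,y_q)\in\mathbb T^q$ with distinct coordinates we attach a quadrature formula and $q$ test functions. We then average (6) over $Y$.

**The quadrature formula.** Let $T_0,\dots,T_{2m}$ be an orthonormal basis of $\mathcal T_m$. Choose $x_i\in X$ with $S_mx_i=T_i$, and put $\eta_i=x_i-T_i$, so that $\eta_i\perp\mathcal T_m$. Define
$$
G(t,y)=\sum_iT_i(t)x_i(y)=D_m(t-y)+\sum_iT_i(t)\eta_i(y).\tag{15}
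$$
The space $X\cap\ker S_m$ has dimension at most $q-1$. Extend a basis of it to linearly independent functions $\xi_1,\dots,\xi_{q-1}\in L_1$ orthogonal to $\mathcal T_m$. Set
$$
a_k=(-1)^k\det\big(\xi_i(y_l)\big)_{1\le i\le q-1,\ l\ne k},\qquad T_Y=\sum_{k=1}^qa_kG(\cdot,y_k).
$$
Expanding a determinant with two equal rows gives $\sum_ka_k\xi_i(y_k)=0$ for every $i$. Each $\psi\in X$ differs from $\sum_i\langle\psi,T_i\rangle x_i$ by a combination of the $\xi_i$. Hence (5) holds with $T=T_Y$.

The weights have three properties.

1. The weight $a_k$ does not depend on $y_k$.
2. For $l\ne k$, the weight $a_l$, as a function of $y_k$, is a combination of the $\xi_i$. It is therefore orthogonal to $\mathcal T_m$.
3. The mean $\alpha$ of $|a_k|$ over $\mathbb T^q$ is finite, positive and independent of $k$.

To see that $\alpha>0$, take bounded functions $\xi^1,\dots,\xi^{q-1}$ biorthogonal to the $\xi_i$. The mean of $a_q\prod_{l<q}\xi^l(y_l)$ is then $\pm1$.

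**The test functions.** Let $\Lambda\ge5$ be an absolute integer constant, to be fixed below. We may assume that $m\ge6\Lambda q$, since otherwise the lemma is trivial. Put
$$
\nu_j=2^jq,\qquad\omega_j=\Lambda\nu_j,\qquad0\le j\le J,
$$
where $J$ is the largest integer with $6\omega_J\le m$. The function
$$
\Phi_j(u)=\Big(\frac{\sin(\omega_ju/2)}{\omega_j\sin(u/2)}\Big)^6
$$
is a nonnegative trigonometric polynomial of degree less than $3\omega_j$. The usual estimates for the Fejér kernel give
$$
\Phi_j(u)\le\min\Big\{1,\frac\pi{\omega_j|u|}\Big\}^6,\qquad c_0\min\{1,\omega_j|u|\}^2\le1-\Phi_j(u)\le C\omega_j^2|u|^2,\tag{16}
$$
where $c_0\in(0,1)$ does not depend on $\Lambda$. Let $\sigma_j$ be the Fejér mean of degree $m$ of the function $\operatorname{sgn}\sin(6\omega_ju)$, and put
$$
\chi_j(u)=\operatorname{sgn}(\sin mu)\,\sigma_j(u)\,\Phi_j(u).
$$
This function is even, and $|\chi_j|\le\Phi_j$.

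The spectrum of the first factor consists of the odd multiples of $m$, and that of $\sigma_j$ lies in $6\omega_j\le|k|\le m$. So the spectrum of their product is at distance at least $6\omega_j$ from $\pm m$. Consequently,
$$
\widehat\chi_j(k)=0\quad\text{for }m\le|k|\le m+3\omega_j.\tag{17}
$$

Next we construct weights that separate the node $y_k$ from the others. Consider the complex algebraic polynomials of degree less than $\nu_j$ that vanish at all $e^{iy_l}$, $l\ne k$. Let $\{Q_i\}$ be a basis of this space, orthonormal in $L_2$. Put
$$
\Omega_{k,j}(t)=\frac1{\nu_j}\sum_i|Q_i(e^{it})|^2=\frac1{\nu_j}\max_{\|Q\|_2\le1}|Q(e^{it})|^2,
$$
where $Q$ runs over the same space. This is a trigonometric polynomial of degree less than $\nu_j$. It does not depend on $y_k$, and it depends continuously on the other nodes. Since the space has dimension $\nu_j-q+1$,
$$
0\le\Omega_{k,j}\le1,\qquad\int(1-\Omega_{k,j})\,d\mu=\frac{q-1}{\nu_j}\le2^{-j}.\tag{18}
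$$

We also need a pointwise bound. Let $R=1+1/\nu_j$. A polynomial $Q$ as above satisfies $|Q|\le e\sqrt{\nu_j}$ in the disc $|z|\le R$. For $|z|=|\zeta|=1$, the Blaschke factor of this disc with zero $\zeta$ satisfies
$$
\Big|\frac{R(z-\zeta)}{R^2-\bar\zeta z}\Big|^{-2}=1+\frac{(R-1/R)^2}{|z-\zeta|^2},\qquad R-\frac1R\ge\frac1{\nu_j}.
$$
Dividing $Q$ by the factors with zeros $e^{iy_l}$ and applying the maximum principle, we get
$$
\Omega_{k,j}(t)\le e^2\prod_{l\ne k}\Big(1+\frac1{\nu_j^2|t-y_l|^2}\Big)^{-1}.\tag{19}
$$

Now define
$$
w_{k,j}=\Omega_{k,j}\prod_{i<j}(1-\Omega_{k,i}),\qquad\varphi_k(t)=\sum_{j=0}^Jw_{k,j}(t)\chi_j(t-y_k).
$$
The polynomials $w_{k,j}$ are nonnegative, do not depend on $y_k$, and have degree less than $2\nu_j$. They satisfy
$$
\sum_{j=0}^Jw_{k,j}=1-\prod_{j=0}^J(1-\Omega_{k,j})\le1.\tag{20}
$$
If $T\in\mathcal T_m$, then $w_{k,j}T$ has degree at most $m+3\omega_j$. Hence (17) shows that, with the other nodes fixed,
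$$
\text{the function }y_k\mapsto\langle T,\varphi_k\rangle\text{ belongs to }\mathcal T_m\text{ for every }T\in\mathcal T_m.\tag{21}
$$

**The mean value.** We show that, with the other nodes fixed,
$$
\int\big\langle\Delta G(\cdot,y_k),\varphi_k\big\rangle\,d\mu(y_k)\ge\frac4{\pi^2}\ln\frac mq-C.\tag{22}
$$
By (21), the terms of (15) that contain $\eta_i$ contribute zero. So the left side equals
$$
\sum_{j=0}^J\bar w_j\langle\Delta D_m,\chi_j\rangle,\qquad\bar w_j=\int w_{k,j}\,d\mu.
$$

From $D_m(u)=\sin mu\cot(u/2)+\cos mu$ we obtain
$$
|D_m(u)-\Delta D_m(u)|=\tfrac12|D_m(u)+D_m(u+\pi/m)|\le C\min\{m,\,m^{-1}|u|^{-2}\}.
$$
Thus $\|D_m-\Delta D_m\|_1\le C$, and
$$
\langle\Delta D_m,\chi_j\rangle=\frac2\pi\int_0^\pi\frac{|\sin mu|}u\,\sigma_j(u)\Phi_j(u)\,du+O(1).
$$
Put $\delta=\pi/(12\omega_j)$. By (16), the integral over $[\delta,\pi]$ is $O(1)$. For $0<u<\delta$, the function $\operatorname{sgn}\sin(6\omega_j\,\cdot)$ equals $1$ on $(0,2u)$. The tail estimate for the Fejér kernel and (16) therefore give
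$$
0\le1-\sigma_j(u)\Phi_j(u)\le C\min\{1,(mu)^{-1}\}+C\omega_j^2u^2.
$$
So replacing $\sigma_j\Phi_j$ by $1$ on $(0,\delta)$ changes the integral by $O(1)$. Since $m\delta\ge\pi/2$ and $|\sin|$ has mean $2/\pi$, it follows that
$$
\langle\Delta D_m,\chi_j\rangle=\frac4{\pi^2}\ln\frac m{\omega_j}+O(1)\ge\frac4{\pi^2}\ln\frac mq-C(j+1).
$$
By (18) and (20), $\bar w_j\le2^{1-j}$ and $\sum_j\bar w_j\ge1-2^{-J}$. Also $\ln(m/q)\le C(J+1)$. These estimates give (22).

**The size of the test functions.** Let $t$ be different from the nodes, and put $u_k=|t-y_k|$. For this $t$, relabel the nodes so that $u_1\le u_2\le\dots\le u_q$, and define
$$
s(t)=\min\big\{1,\max\{u_1/u_2,\ qu_1\}\big\}^2.
$$
We claim that, if $\Lambda$ is large enough,
$$
\sum_{k=1}^q|\varphi_k(t)|\le1-\frac{c_0}4s(t).\tag{23}
$$

Consider first the nearest node. By (19), $w_{1,j}(t)\le e^2\nu_j^2u_2^2$. Hence the indices $j$ with $\nu_ju_2\le1/5$ carry total weight at most $4e^2/75<1/2$. For all other indices $\omega_j\ge\max\{1/u_2,q\}$, so (16) gives $\Phi_j(u_1)\le1-c_0s(t)$. In view of (20),
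$$
|\varphi_1(t)|\le1-\frac{c_0}2s(t).\tag{24}
$$

For the other nodes, fix $j$ and put $z_k=(\nu_ju_k)^{-2}$. By (16) and (19), for $k\ge2$,
$$
\Phi_j(u_k)\le\frac{2z_k}{1+z_k}\min\Big\{1,\frac\pi{\omega_ju_2}\Big\}^4,\qquad w_{k,j}(t)\le\frac{e^2\nu_j^2u_1^2\,(1+z_k)}{\prod_{l\ge2}(1+z_l)}.
$$
Since $\sum_{k\ge2}z_k\le\prod_{l\ge2}(1+z_l)$, summation over $k$ and then over $j$ gives
$$
\sum_{k\ge2}|\varphi_k(t)|\le\frac{2e^2u_1^2}{\Lambda^2u_2^2}\sum_{j=0}^J(\omega_ju_2)^2\min\Big\{1,\frac\pi{\omega_ju_2}\Big\}^4\le\frac{C_3}{\Lambda^2}s(t).
$$
Here $C_3$ does not depend on $\Lambda$, because the numbers $\omega_ju_2$ form a geometric progression with ratio $2$. Fix $\Lambda$ so that $C_3/\Lambda^2\le c_0/4$. Together with (24), this proves (23).

**A weighted inequality.** We show that, uniformly in $Y$,
$$
\|U^*\|_1\le C_4\int s|U|\,d\mu,\qquad U\in\mathcal T_m.\tag{25}
$$
Put $\delta_k=\min\{1/q,\ \min_{l\ne k}|y_k-y_l|\}$. If $y_k$ is the node nearest to $t$, then $\min\{u_2,1/q\}\le u_1+\delta_k$. Therefore
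$$
0\le\ln\frac1{s(t)}\le2\ln3+2\sum_{k=1}^q\ln^+\frac{\delta_k}{2|t-y_k|}.
$$
The arcs $|t-y_k|<\delta_k/2$ are disjoint and have length at most $1/q$. The $k$-th summand vanishes outside the $k$-th arc and has mean $1$ on it. Hence $\int_I\ln(1/s)\,dt\le C/q$ for every arc $I$ of length at most $1/q$. Since $\mathcal P(u)\le Cq/(1+q^2|u|^2)$, we get $\mathcal P*\ln(1/s)\le C$ everywhere.

For $U=\sum_{|k|\le m} c_ke^{ikt}\ne0$, the algebraic polynomial $Q(z)=\sum_k c_kz^{m-k}$ satisfies $|Q(e^{-it})|=|U(t)|$ and $|Q(e^{-1/q}e^{-it})|=|U^*(t)|$. The subharmonicity of $\ln|Q|$ and Jensen's inequality give
$$
|U^*|\le\exp(\mathcal P*\ln|U|)\le C_4\exp\big(\mathcal P*\ln(s|U|)\big)\le C_4\,\mathcal P*(s|U|),
$$
where $C_4\ge1$. Integration yields (25).

**Averaging.** Put $\gamma=c_0/(4C_4)$ and $U=\Delta T_Y$. By (23), (25) and the hypothesis (6), for almost all $Y$,
$$
\sum_{k=1}^q\operatorname{sgn}(a_k)\langle U,\varphi_k\rangle\le\|U\|_1-\frac{c_0}4\int s|U|\,d\mu\le\|U\|_1-\gamma\|U^*\|_1\le\sum_{k=1}^q|a_k|\rho(y_k).
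$$
Integrate over $Y\in\mathbb T^q$. By properties 1 and 3, the right side gives $q\alpha\|\rho\|_1$. The left side is the sum of the terms
$$
\operatorname{sgn}(a_k)\,a_l\,\big\langle\Delta G(\cdot,y_l),\varphi_k\big\rangle,\qquad1\le k,l\le q.
$$
Each term is integrable, since $|\varphi_k|\le1$ and $a_l$ does not depend on $y_l$. We integrate it first in $y_k$.

If $l\ne k$, then $\operatorname{sgn}(a_k)$ is constant in $y_k$, the factor $a_l$ is orthogonal to $\mathcal T_m$, and the last factor belongs to $\mathcal T_m$ by (21). So the integral is zero. If $l=k$, then by (22) the integral is at least $|a_k|\big(\frac4{\pi^2}\ln\frac mq-C\big)$. Integrating in the remaining variables and summing over $k$, we obtain
$$
q\alpha\Big(\frac4{\pi^2}\ln\frac mq-C\Big)\le q\alpha\|\rho\|_1.
$$
Since $\alpha>0$, Lemma 1 is proved.

**Remark 1.** In Section 3 the dimension of $\mathcal L$ was used only through the inequality $\dim\mathcal L+1+2b\le2m+q$. Hence the bound $M\ge\frac4{\pi^2}\ln\Theta-C$ is necessary for accuracy $An^{-r}$ in every dimension $N<2n+n/r$.
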